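\documentclass[]{elsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newcommand{\set}[1]{\{#1\}}

\newenvironment{proof}{\par \noindent \textbf{Proof.}
}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]{\par \noindent \textbf{Proof of #1.}
}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}


\begin{document}

\begin{frontmatter}

\title{A short proof of the optimal length bounds\\ in pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A word avoids a pattern $p$ if none of its factors arises from $p$
  by substituting non-empty words for the variables. Ochem and Pinlou,
  and independently Blanchet-Sadri and Woodhouse, proved that a
  pattern with $k$ variables is avoided by an infinite ternary word if
  its length is at least $2^k$, and by an infinite binary word if its
  length is at least $3\times2^{k-1}$. We give a short proof that
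  assumes only Thue's theorems on squares and overlaps. It needs no
  computer and no classification of small patterns. One geometric
  series deals with three or more variables, and an explicit
  construction gives a new proof of Roth's theorem on two variables.
\end{abstract}

\end{frontmatter}

\journal{}

%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%

A \emph{pattern} is a non-empty finite word whose letters
$A,B,C,\dots$ are called \emph{variables}. An \emph{instance} of a
pattern $p$ is a word $h(p)$, where the morphism $h$ sends each
variable of $p$ to a non-empty word. A word \emph{avoids} $p$ if none
of its factors is an instance of $p$. The pattern is
\emph{$m$-avoidable} if some infinite word on $m$ letters avoids it,
and the least such $m$ is its \emph{avoidability index} $\lambda(p)$.
Background can be found in~\cite[Chapter~3]{Lothaire}.

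How long must a pattern with $k$ variables be to force a small index?
Using a theorem of Golod on power series, Bell and Goh~\cite{BG}
showed that length $2^k$ forces $\lambda(p)\le4$, and
Rampersad~\cite{Rampersad} showed that lengths $3^k$ and $4^k$ force
$\lambda(p)\le3$ and $\lambda(p)=2$, respectively. The optimal
lengths, conjectured by Cassaigne~\cite[Problem~3.3.2]{Lothaire}, were
established by Ochem and Pinlou~\cite{OP} and by Blanchet-Sadri and
Woodhouse~\cite{BW}.

\begin{theorem}[\cite{BW,OP}]\label{main}
Let $p$ be a pattern with $k$ distinct variables.
\begin{itemize}
\item[(a)] If $|p|\ge 2^k$, then $\lambda(p)\le3$.
\item[(b)] If $|p|\ge 3\times2^{k-1}$, then $\lambda(p)=2$.
\end{itemize}
\end{theorem}

Ochem and Pinlou derive (a) from a result of Bell and Goh. They prove
(b) by entropy compression, with an enumeration of Dyck words and a
Maple computation. Blanchet-Sadri and Woodhouse refine the power
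series method. Both proofs take the smallest cases from the
literature, where they stand as follows.
\begin{itemize}
\item The case $k=1$ is due to Thue~\cite{Thue06,Thue12}.
\item For $k=2$, part (a) follows at once from the case $k=1$, whereas
  part (b) is the main theorem of a paper of Roth~\cite{Roth}.
\item The case $k=3$ is contained in the computer-assisted
  classification of patterns with three variables by
  Cassaigne~\cite{Cassaigne94} and Ochem~\cite{Ochem06}.
\end{itemize}
Ochem~\cite{Ochem16} later strengthened (a), by a proof that uses this
classification and ten further morphisms.

We prove Theorem~\ref{main} from Thue's results alone. The proof has
two parts. The first is a count of the words that avoid $p$, and we
claim no novelty for the method. It rests on the sum over morphisms
used in~\cite{BG,BW,Rampersad}, among which~\cite{BW} is the closest
to our argument. As in Ochem~\cite{Ochem16} and
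Rosenfeld~\cite{Rosenfeld}, a direct induction replaces Golod's
theorem. The simplification is that a crude estimate of this sum,
which ignores the exact multiplicities of the variables, suffices for
both alphabets and all $k\ge3$. The second part is a short proof of
Roth's theorem. Coding a square-free word in binary is a classical way
to control squares and binary patterns~\cite{Cassaigne93,EJS,Roth},
but the coding used here and its analysis are new as far as we know.

Section~\ref{sec:prelim} contains the counting argument. Part (a)
follows in Section~\ref{sec:three}. Section~\ref{sec:two} proves
Roth's theorem and then part (b).

%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%

A word that avoids a factor of $p$ also avoids $p$. By K\"onig's
lemma, $p$ is $m$-avoidable as soon as arbitrarily long words on $m$
letters avoid it. In particular, reversing a pattern does not change
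its index.

A \emph{square} is a word $uu$ with $u$ non-empty. An \emph{overlap}
is a square followed by its own first letter. The following is the
only result on avoidance that we quote.

\begin{theorem}[Thue~\cite{Thue06,Thue12}]\label{thue}
Some infinite ternary word contains no square, and some infinite
binary word contains no overlap. In particular, $AA$ is 3-avoidable,
and $AAA$ and $ABABA$ are 2-avoidable.
\end{theorem}

Write $v(p)$ for the number of distinct variables of $p$, and call $p$
\emph{doubled} if none of them occurs exactly once. We begin with the
usual reduction to doubled patterns, a stronger form of which appears
in~\cite{OP}.

\begin{lemma}\label{doubled}
Let $f\ge2$ be an integer. A pattern $p$ with
$|p|\ge f\times2^{v(p)-1}$ has a doubled factor $q$ with
$|q|\ge f\times2^{v(q)-1}$.
\end{lemma}

\begin{proof}
Take a shortest non-empty factor $q$ with $|q|\ge f\times2^{v(q)-1}$.
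Suppose that $q=q_1Xq_2$, where the variable $X$ occurs only once.
Then $v(q)\ge2$, because $|q|\ge2$. The longer of $q_1$ and $q_2$ has
at most $v(q)-1$ variables, and its length is at least
$\lfloor|q|/2\rfloor\ge f\times2^{v(q)-2}$. This contradicts the
choice of $q$.
\end{proof}

\begin{lemma}\label{count}
Let $m,f\ge2$ be integers. Suppose that $x>0$ satisfies $mx^2<1$ and
\[
  x^{4f}C^3\le mx-1\le1,\qquad\text{where } C=\frac{m}{1-mx^2}.
\]
Then every doubled pattern $p$ with $k\ge3$ variables and
$|p|\ge f\times2^{k-1}$ is $m$-avoidable.
\end{lemma}

\begin{proof}
Fix an alphabet of $m$ letters, and let $h$ range over the morphisms
that send the variables of $p$ to non-empty words on this alphabet. If
the images have lengths $\ell_1,\dots,\ell_k$, then
$|h(p)|\ge|p|+2\sum_i(\ell_i-1)$, since $p$ is doubled. As $x<1<C$ and
$k\le3\times2^{k-3}$, we obtain
\begin{equation}\label{weight}
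\begin{split}
  \sum_h x^{|h(p)|}
  &\le x^{|p|}\Bigl(\sum_{\ell\ge1}m^\ell x^{2(\ell-1)}\Bigr)^{k}
   = x^{|p|}C^k\\
  &\le \bigl(x^{4f}C^3\bigr)^{2^{k-3}}\le mx-1.
\end{split}
\end{equation}

Let $c_n$ be the number of words of length $n$ that avoid $p$, so that
$c_0=1$, and put $c_n=0$ for $n<0$. We show by induction on $n\ge0$
that $c_{n+1}\ge c_n/x$. The induction hypothesis gives
$c_{n-j}\le x^jc_n$ for all $j\ge0$. Appending a letter to a word of
length $n$ that avoids $p$ can be done in $mc_n$ ways. If the result
does not avoid $p$, then it has the form $u\,h(p)$, where $u$ avoids
$p$. Hence, by~(\ref{weight}),
\[
  c_{n+1}\ge mc_n-\sum_h c_{n+1-|h(p)|}
  \ge c_n\Bigl(m-\sum_h x^{|h(p)|-1}\Bigr)\ge\frac{c_n}{x}.
\]
So $c_n>0$ for all $n\ge0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\section{3-avoidable long patterns}\label{sec:three}
%%%%%%%%%%%%%%%%%%%%%

\begin{proofof}{Theorem~\ref{main}.(a)}
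By Lemma~\ref{doubled} with $f=2$, we may assume that $p$ is doubled.
If $k\le2$, then $p$ contains one of the squares $AA$, $BB$, $ABAB$,
$BABA$, and Theorem~\ref{thue} applies. If $k\ge3$, we use
Lemma~\ref{count} with $m=3$, $f=2$ and $x=2/5$. Here $C=75/13<6$, so
\[
  x^8C^3<\frac{55296}{390625}<\frac15=3x-1,
\]
as required.
\end{proofof}

%%%%%%%%%%%%%%%%%%%%%
\section{2-avoidable long patterns}\label{sec:two}
%%%%%%%%%%%%%%%%%%%%%

Part (b) follows in the same way once the case of two variables is
known.

\begin{lemma}[Roth~\cite{Roth}]\label{six}
Every pattern of length $6$ over $\set{A,B}$ is 2-avoidable.
\end{lemma}

We prove this with a binary word that has so few squares that the
images of $A$ and $B$ are almost determined. A reader who prefers to
quote Roth's theorem can go directly to Subsection~\ref{sub:end}.

%%%%%%%%%%%%%%%%%%%%%
\subsection{The word $w_T$}
%%%%%%%%%%%%%%%%%%%%%

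Let $T$ be $\set{1,3,5}$ or $\set{3,4,5}$. Choose an infinite word
$t_1t_2t_3\cdots$ over $T$ with no square, and put
\[
  w_T=1\,0^{t_1}\,111\,0^{t_1}\;\;1\,0^{t_2}\,111\,0^{t_2}\;\;
      1\,0^{t_3}\,111\,0^{t_3}\cdots
\]
The maximal runs of $1$'s have lengths $1$ and $3$ alternately, and
$t_n\ne t_{n+1}$. So the following words, where $a\ge1$, are not
factors of $w_T$:
\begin{itemize}
\item[(F1)] $0^6$, $1^4$ and $0110$;
\item[(F2)] $01\,0^a\,10$ and $11\,0^a\,11$;
\item[(F3)] $1\,0^a\,1\,0^a\,1$;
\item[(F4)] $1\,0^a\,1$ with $a\notin T$.
\end{itemize}
Let $S=\set{1}\cup\set{0^a,\ 0^a1,\ 10^a : a\ge1}$.

\begin{lemma}\label{squares}
If a square $uu$ is a factor of $w_T$, then $u\in S$.
\end{lemma}

\begin{proof}
Call an occurrence of $10^a1$ with $a\ge1$ a \emph{gap} of size $a$.
The sizes of the successive gaps of $w_T$ form the sequence
$d_1d_2d_3d_4\cdots=t_1t_1t_2t_2\cdots$. Thus $d_i=d_{i+1}$ if and
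only if $i$ is odd.

Suppose that $u$ contains exactly $r\ge1$ gaps. At most one gap of
$uu$ lies in neither half. So $d_i=d_{i+s}$ for $r$ consecutive
indices $i$, where $s=r+1$ if there is such a middle gap and $s=r$
otherwise. If $s$ were even, these indices would give at least $s/2$
consecutive values $n=\lceil i/2\rceil$ with $t_n=t_{n+s/2}$, and
hence a square in $t_1t_2\cdots$. So $s$ is odd. Then
$d_id_{i+1}\ne d_{i+s}d_{i+s+1}$ for all $i$, because exactly one of
these pairs has two equal terms. Hence $r=1$, and so $s=1$. As there
is no middle gap, $u$ begins and ends with $1$, say $u=1^b0^a1^c$. The
central run $1^{c+b}$ of $uu$ must have length $3$. The two
neighbouring runs of $1$'s then have length $1$, which gives $b=c=1$,
a contradiction.

So $u$ has no gap, and we can write $u=0^a1^b0^c$ with $a,b,c\ge0$. If
$b=0$, then $u\in S$. If $a=c=0$, then $u=1$ by (F1). Otherwise $uu$
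meets two consecutive runs of $1$'s. One has length $1$, so $b=1$. The
other has length $3$, so $a=0$ or $c=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%
\subsection{Patterns with two variables}
%%%%%%%%%%%%%%%%%%%%%

\begin{proofof}{Lemma~\ref{six}}
A binary infinite word with no overlap avoids $ABBABB$. Indeed,
suppose that $h(ABBABB)$ occurs in it, followed by the letter $c$, and
let $a$ and $b$ be the first letters of $h(A)$ and $h(B)$. The two
copies of the square $h(BB)$ give $a\ne b$ and $c\ne b$, and the
square $h(ABBABB)$ gives $c\ne a$. This would require three letters.

Let $p$ have length $6$, and let $X,Y$ stand for $A,B$ in either
order. By the previous paragraph, reversal and Theorem~\ref{thue}, we
may assume that $p$ is neither $XYYXYY$ nor $XXYXXY$, and that it
contains neither $XXX$ nor $XYXYX$. This has two consequences.
\begin{itemize}
\item[(i)] \emph{Each variable lies in a square factor of $p$.}
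  Suppose that $B$ does not. Then $p$ contains none of $BB$, $ABAB$,
  $BABA$, and therefore no $BAB$. As it contains no $AAA$ either, $p$
  is a factor of $AABAABAAB\cdots$. But then $p$ is itself a square
  containing $B$.
\item[(ii)] \emph{Either $p$ contains $XYYX$, or $p=XXYXYY$.} Two
  equal neighbours among the four middle letters of $p$ extend to a
  factor $XYYX$. Otherwise the middle letters are $XYXY$, and the
  alternation cannot continue on either side.
\end{itemize}

Take $T=\set{1,3,5}$ if $p$ contains $XYYX$, and $T=\set{3,4,5}$
otherwise. We claim that $w_T$ avoids $p$. Suppose that $h(p)$ is a
factor of $w_T$. Since $S$ is closed under taking non-empty factors,
(i) and Lemma~\ref{squares} show that $h(A),h(B)\in S$. We use only
this fact and the absence of the words (F1)--(F4) from $h(p)$. These
conditions, the assumptions on $p$ and the choice of $T$ are all
symmetric. So we are free to exchange $A$ and $B$, and to reverse $p$,
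$h(A)$ and $h(B)$ simultaneously. By (F1), $h(p)$ contains both
letters. This leaves three cases, in which $a\ge1$.

\medskip\noindent\emph{Case 1: $h(A)=0^a$ and $h(B)=1$.}
The factor $ABBA$ would give $0110$, against (F1). The factor $BAAB$
would give $10^{2a}1$ with $T=\set{1,3,5}$, against (F4). So
$p=XXYXYY$ and $T=\set{3,4,5}$. Now $p$ contains $BAB$, whence $a\ge3$
by (F4). It also contains $AA$, so $h(p)$ contains $0^6$, against
(F1).

\medskip\noindent\emph{Case 2: $h(A)=0^a1$ and $h(B)=1$.}
The factors $ABA$, $BBAB$ and $BAA$ are excluded by (F1), (F2) and
(F3), respectively. As $p$ contains no $BBB$, it has an $A$ in
position $3$, $4$ or $5$. This $A$ is preceded by $BB$, since $AAA$,
$ABA$ and $BAA$ are excluded. The letter after it then creates $BAA$
or $BBAB$, a contradiction.

\medskip\noindent\emph{Case 3: $h(A)=0^a1$ and $h(B)\ne1$.}
A factor $11$ of $h(p)$ would straddle two images and extend to
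$0110$, so there is none. By (i), $A$ occurs at least twice. The $1$
in the image of the first $A$ therefore stands between two $0$'s, and
there is a next $1$ in $h(p)$. This next $1$ is not followed by $1$,
and by (F2) it is not followed by $0$. So it is the last letter of
$h(p)$. Hence $p$ has exactly two $A$'s and ends with $A$. As $p$
contains no $BBB$, we get $p=BBABBA$, which was excluded.
\end{proofof}

%%%%%%%%%%%%%%%%%%%%%
\subsection{End of the proof}\label{sub:end}
%%%%%%%%%%%%%%%%%%%%%

\begin{proofof}{Theorem~\ref{main}.(b)}
No pattern is 1-avoidable, so it suffices to show that
$\lambda(p)\le2$. By Lemma~\ref{doubled} with $f=3$, we may assume
that $p$ is doubled. Theorem~\ref{thue} covers $k=1$, and
Lemma~\ref{six} covers $k=2$. If $k\ge3$, we use Lemma~\ref{count}
with $m=2$, $f=3$ and $x=8/15$. Here $C=450/97<24/5$ and
$x^4=4096/50625<1/12$, so
\[
  x^{12}C^3<\Bigl(\frac25\Bigr)^3=\frac{8}{125}<\frac1{15}=2x-1,
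\]
as required.
\end{proofof}

%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%

For doubled patterns with at least three variables, each part of
Theorem~\ref{main} comes down to one numerical inequality. All the
other cases are settled by four words: the two words of Thue and the
two words $w_T$. We do not know whether Lemma~\ref{six} has an equally
short proof by counting. Our estimate also relies on the pattern being
long, so it does not answer the question of Ochem and
Pinlou~\cite{OP} whether all doubled patterns with sufficiently many
variables are 2-avoidable.

\end{document}
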